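# Correcting a burst of deletions by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoeny, Wachter-Zeh, Gabrys and Yaakobi proved that a burst of $b$ consecutive deletions in a long binary word can be corrected with $\log n+(b-1)\log\log n+b-\log b$ redundant bits. We give a short, self-contained proof. The idea is to lift a word to a monotone integer sequence, which is determined by the multiset of its terms. For a suitable lift, the burst changes this multiset in at most three elements, so the decoder repairs the multiset and sorts it. The same argument gives the stronger bound $\log n+O_b(1)$ of Sun, Lu, Zhang and Ge.

## 1. Introduction

A set $\mathcal C\subseteq\{0,1\}^n$ is a *$b$-burst-deletion-correcting code* if every $x\in\mathcal C$ can be recovered from any word obtained by deleting $b$ consecutive bits of $x$. Its *redundancy* is $n-\log|\mathcal C|$. Logarithms are to base 2.

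The main theorem of Schoeny, Wachter-Zeh, Gabrys and Yaakobi is the following. It is Theorem 5 and Corollary 2 in the arXiv version of [1], where it is also assumed that $b$ divides $n$.

**Theorem 1.** *For every fixed $b\ge1$ and all sufficiently large $n$, there is a $b$-burst-deletion-correcting code of length $n$ with redundancy at most*
$$\log n+(b-1)\log\log n+b-\log b .$$

### Previous results

Levenshtein obtained redundancy $\log(n+1)$ for $b=1$ [2] and $\log n+1$ for $b=2$ [3]. He also showed that $\log n+b-1-o(1)$ bits are necessary (see [1, Section IV]). For general $b$, Cheng, Swart, Ferreira and Abdel-Ghaffar [4] obtained $b\log(n/b+1)$.

The proof of Theorem 1 in [1] writes a word as an array with $b$ rows. It protects the first row with a Varshamov–Tenengolts (VT) code and restricts that row to short runs, using a probabilistic estimate to bound the cost. Decoding this row locates the burst approximately. A second family of codes, the shifted VT codes, then corrects the other rows.

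The best known bound is $\log n+O_b(1)$, due to Sun, Lu, Zhang and Ge [5]. They group the bits into blocks and pass to the binary signature of the block word, which records its ascents and descents. They protect the signature with an auxiliary burst-correcting code, built from a VT-type constraint and three types of sum constraints. Two more types of sum constraints recover the blocks (see the summary in [6, Table I]). Ye and Ge [7] recently extended the bound $\log n+O_b(1)$ to bursts of length at most $b$.

### What is new

We give a new proof of the following statement, from which Theorem 1 follows in a few lines.

**Theorem 2.** *For all $n>b\ge1$ there is a $b$-burst-deletion-correcting code of length $n$ with redundancy at most $\log\lceil n/b\rceil+K_b$, where $K_b$ depends only on $b$.*

The statement is known from [5]; the contribution is the proof. It consists of one lemma and a three-step decoder. Each step uses the same fact: an integer in a known short interval is determined by its residue. There is no auxiliary code, run-length constraint, probabilistic estimate or case analysis.

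The new idea is to give each word a family of monotone lifts and to choose among them *after* the error has occurred. The error can then be located by its value rather than its position. Long runs, which hide the position of an error, cause no difficulty.

Several ingredients are borrowed. The reduction to blocks is from [5]. The checksum (L2) below is essentially the differential VT checksum of Nguyen, Cai and Siegel [8], whose binary form goes back to [3]. Ye, Sun and Ge [9] use checks like (L1) and (L2) to estimate the position of a burst in locally balanced words. Encoding a word by a monotone sequence is classical in the theory of the major index and $P$-partitions [10, §3.15].

Sections 2 and 3 contain the whole proof and rely on no cited result. Section 4 is optional and reduces the constant to $K_b=6b+13$.

## 2. Correcting a merge

Fix $q,m\ge2$ and consider words $X=X_1\cdots X_m$ over $\{0,\dots,q-1\}$. A *merge* replaces two adjacent letters by one arbitrary letter. (This is called a $(2,1)$-burst in [1].)

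### Lifts

Frame each word with a zero at both ends, so that $X_0=X_{m+1}=0$. For an integer $j$, the *$j$-lift* of $X$ is the unique integer sequence $h^j_0,\dots,h^j_{m+1}$ with
$$h^j_0=0,\qquad h^j_k\equiv X_k \pmod q,\qquad jq\le h^j_k-h^j_{k-1}<(j+1)q .$$
We call the differences $h^j_k-h^j_{k-1}$ its *steps*. Lifts of words of other lengths are defined in the same way. By uniqueness,
$$h^j_k=h^0_k+jqk. \tag{1}$$

The $j$-lift is nondecreasing for $j\ge0$ and decreasing for $j<0$. Therefore **$j$ and the multiset of terms of the $j$-lift determine $X$**: sort the terms and reduce them modulo $q$.

**Lemma 3.** *Let $Y$ be obtained from $X$ by a merge. For some $j\in\{-2,-1,0,1\}$, the $j$-lifts of $X$ and $Y$ have the form*
$$(\dots,a,\;u,v,\;z,\dots)\qquad\text{and}\qquad(\dots,a,\;w,\;z,\dots),$$
*where the omitted terms are the same in both. Moreover, $|u-w|<q$ and $|v-w|<q$.*

*Proof.* Suppose $X_iX_{i+1}$ is replaced by $Y_i$, and write $h^j$ and $g^j$ for the lifts of $X$ and $Y$. For every $j$ they agree before position $i$.

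Since $X_{i+2}=Y_{i+1}$, the difference $h^j_{i+2}-g^j_{i+1}$ is a multiple of $q$. By (1), it increases by $q$ when $j$ increases by 1. Choose $j$ to make it zero. From these positions onward the two words have the same letters, so their lifts have the same terms. This gives the stated form.

Now $z-a$ is both a sum of three steps and a sum of two steps, all in $[jq,(j+1)q)$. Hence $3j<2(j+1)$ and $2j<3(j+1)$, that is, $-3<j<2$. Finally,
$$u-w=(u-a)-(w-a)\qquad\text{and}\qquad v-w=(z-w)-(z-v)$$
are differences of two steps, so both have absolute value less than $q$. ∎

*Example.* Take $q=4$, $X=(1,2,1,0,3)$ and $Y=(1,3,0,3)$. The 0-lifts differ along the whole tail, while the $(-1)$-lifts differ only at the merge.

| | $0$-lift | $(-1)$-lift |
|---|---|---|
| $X$ | $0,1,2,5,8,11,12$ | $0,-3,\mathbf{-6},\mathbf{-7},-8,-9,-12$ |
| $Y$ | $0,1,3,4,7,8$ | $0,-3,\mathbf{-5},-8,-9,-12$ |

### The label and the decoder

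The *label* of $X$ consists of the following data.

* **(L1)** The last term of the 0-lift, modulo $4q$.
* **(L2)** The sum of the terms of the 0-lift, modulo $2qm$.
* **(L3)** For each $j\in\{-2,-1,0,1\}$ and each residue class modulo $4q$, the number of terms of the $j$-lift in that class, modulo 4.

The last term of a lift is a multiple of $q$, so (L1) takes at most 4 values. Part (L3) consists of $16q$ counters modulo 4. The number of labels is therefore at most
$$4\cdot 2qm\cdot 4^{16q}. \tag{2}$$

**Proposition 4.** *If $Y$ is obtained from $X$ by a merge, then $Y$ and the label of $X$ determine $X$.*

*Proof.* Let $h^j$ and $g^j$ denote the lifts of $X$ and $Y$. The decoder knows every lift of $Y$. Take $j,u,v,w$ from Lemma 3 and put $c=u+v-w$. Since $c-u=v-w$, $c-v=u-w$ and $c-w=(u-w)+(v-w)$, the lemma gives
$$u,v,w\in(c-2q,\;c+2q). \tag{3}$$

*Step 1: find $j$.* The two $j$-lifts have the same last term, that is, $h^j_{m+1}=g^j_m$. By (1), this says that $jq=g^0_m-h^0_{m+1}$. So (L1) gives $j$ modulo 4, which determines $j\in\{-2,-1,0,1\}$.

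*Step 2: find $c$.* We have $c=\sum_k h^j_k-\sum_k g^j_k$, so (L2) and (1) give $c$ modulo $2qm$. The number $w$ is one of $g^j_1,\dots,g^j_{m-1}$. Every step has absolute value at most $2q$, so these terms lie in a known interval of length $2q(m-2)$. As $|c-w|<2q$, the integer $c$ lies in a known open interval of length $2qm$. Its residue therefore determines it.

*Step 3: find the multiset.* For an integer $t$, let $d(t)$ be its multiplicity in $h^j$ minus its multiplicity in $g^j$. We pass from $g^j$ to $h^j$ by removing $w$ and adding $u$ and $v$. Hence $d(t)\in\{-1,0,1,2\}$, and $d(t)=0$ outside the interval in (3), which is now known.

The integers in that interval are distinct modulo $4q$. So for each such $t$, the value $d(t)$ equals the number of terms of $h^j$ in the class of $t$ minus the number of terms of $g^j$ in that class. Thus (L3) gives $d(t)$ modulo 4, which determines $d(t)$.

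We now know $j$ and the multiset of terms of $h^j$. Sorting it and reducing modulo $q$ gives $X$. ∎

## 3. Proofs of the theorems

**Proof of Theorem 2.** Put $q=2^b$ and $m=\lceil n/b\rceil\ge2$. Append $mb-n$ zeros to $x\in\{0,1\}^n$, cut the result into $m$ blocks of $b$ bits, and read each block as a letter in $\{0,\dots,q-1\}$. This gives a word $X$ that determines $x$. The receiver appends the same number of zeros and forms blocks in the same way, obtaining $Y$.

Any $b$ consecutive bits lie within two adjacent blocks. Deleting them leaves $b$ bits of those two blocks, and all other blocks stay intact. So $Y$ is obtained from $X$ by a merge.

By Proposition 4, the words $x$ with any one given label form a $b$-burst-deletion-correcting code. These codes partition $\{0,1\}^n$. By (2), the largest has redundancy at most $\log m+K_b$, where $K_b=2^{b+5}+b+3$. ∎

**Proof of Theorem 1.** Suppose $b\ge2$. For all sufficiently large $n$ we have $K_b\le(b-1)\log\log n+b-\log b$, so Theorem 2 gives the claim.

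For $b=1$ the required bound is $\log n+1$. This is Levenshtein's case [2], and we recall his argument for completeness. Label $x$ by $\sum_k kx_k$ modulo $n+1$, and suppose the received word has $s$ ones. Inserting a 0 with $R$ ones to its right increases the weighted sum by $R\in[0,s]$. Inserting a 1 with $L$ zeros to its left increases it by $s+1+L\in[s+1,n]$. The label determines the increase, hence the bit and the value of $R$ or $L$, and hence $x$. The largest label class has redundancy at most $\log(n+1)\le\log n+1$. ∎

## 4. A smaller constant

The counters (L3) are simple but wasteful. Step 3 only has to repair a multiset, and algebraic checks do this more cheaply (compare the multiset codes of [11]).

**Proposition 5.** *Theorem 2 holds with $K_b=6b+13$.*

*Proof.* By Bertrand's postulate there is a prime $p$ with $2q<p<4q$. In particular $p>3$. Write $H_k=h^0_k$, and replace (L3) by the five sums
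$$\sum_k H_k^2,\qquad \sum_k kH_k,\qquad \sum_k H_k^3,\qquad \sum_k kH_k^2,\qquad \sum_k k^2H_k \pmod p .$$

Steps 1 and 2 are unchanged and give $j$ and $c$. Expanding $(H_k+jqk)^2$ and $(H_k+jqk)^3$, the decoder obtains the sum of the squares and the sum of the cubes of the terms of $h^j$, modulo $p$. Subtracting the corresponding sums for $g^j$ gives $u^2+v^2-w^2$ and $u^3+v^3-w^3$ modulo $p$.

Write $u=c+\alpha$ and $v=c+\beta$. Then $w=c+\alpha+\beta$, and $|\alpha|,|\beta|<q$ by Lemma 3. Direct expansion gives
$$u^2+v^2-w^2=c^2-2\alpha\beta,\qquad u^3+v^3-w^3=c^3-3\alpha\beta\,(2c+\alpha+\beta).$$
The first identity gives $\alpha\beta$ modulo $p$.

If $\alpha\beta\equiv0$, then $\alpha=0$ or $\beta=0$. In this case $u,v$ are $c,w$ in some order, and the multiset of $h^j$ is that of $g^j$ with $c$ added.

Otherwise, the second identity gives $\alpha+\beta$ modulo $p$. The roots of $T^2-(\alpha+\beta)T+\alpha\beta$ over $\mathbb F_p$ then give the unordered pair $\{\alpha,\beta\}$ modulo $p$. Since $p>2q$, this determines the pair exactly, and hence $\{u,v\}$ and $w$.

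In both cases the multiset of $h^j$ is known, and sorting recovers $X$. There are at most $4\cdot2qm\cdot p^5<2^{13}q^6m$ labels. Taking $q=2^b$ as in Section 3 finishes the proof. ∎

When $b\ge2$ divides $n$, Proposition 5 gives the bound of Theorem 1 as soon as $\log\log n\ge(5b+13)/(b-1)$. Like Theorem 1 itself, this is a statement about large $n$. We claim no improvement over [1] at short lengths.
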